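# Binding of holes and string energy in the t–J model with anisotropic hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two holes are studied in the square-lattice t–J model with Heisenberg exchange J on every bond, hopping t along the rows and hopping t⊥ between them. The binding energy is proved to lie between −CE\* − 4|t⊥| and −cE\* + 4|t⊥|, where E\* = J + t^{1/3}J^{2/3}. The bounds hold for all couplings, uniformly in the size of the lattice. A critical value of J is therefore at most of order |t⊥|^{3/2}t^{−1/2}. The t^{1/3}J^{2/3} string law for pairs, previously derived with frozen or Ising spins, holds in the fully quantum two-dimensional antiferromagnet. For t⊥ = t, binding is proved at every J > 0 once an arbitrarily small fraction of the hopping bonds, arranged along parallel lines, is removed. The critical J of the uniform isotropic model is not determined.

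## I. Introduction

Whether two holes bind in a quantum antiferromagnet is a basic question for electronic theories of the cuprates. Poilblanc [1] diagonalized t–J clusters of up to 26 sites and concluded that binding in the bulk sets in above a critical J/t, estimated at 0.3–0.5. Later extrapolations gave about 0.27 [2] and 0.19 [3], while a calculation in a restricted basis suggested that there is no threshold [4]. The difficulty is that the binding energy is a small difference of extensive energies in a gapless magnet.

The purpose of this work is to bound that difference directly, with no extrapolation and no approximation for the spins. The two hopping amplitudes are kept independent, which shows that only motion *between* the rows can produce a threshold. At fixed J and t⊥, a large enough t always binds the holes, and the binding energy then grows as t^{1/3}.

The Hamiltonian is

$$
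H=-\sum_{\langle ij\rangle,\sigma}t_{ij}\,(\tilde c^\dagger_{i\sigma}\tilde c_{j\sigma}+{\rm h.c.})+J\sum_{\langle ij\rangle}\Big({\bf S}_i\cdot{\bf S}_j-\tfrac14 n_in_j\Big),\tag{1.1}
$$

where the operators $\tilde c$ exclude double occupancy. The lattice is an L×L torus with L even. Horizontal bonds have $t_{ij}=t>0$ and vertical bonds have $t_{ij}=t_\perp$. The model of Ref. [1] is $t_\perp=t$. The case $t_\perp=0$ is the mixed-dimensional model [5], whose ladder version has been realized with cold atoms [6].

Below, $H_0$ is the undoped Hamiltonian, $E_n$ is the lowest energy with n holes, and $E(\Psi)$ is the energy of a normalized state. The letters c and C denote positive absolute constants, which may change from line to line.

## II. Ground state energy and binding

Two static holes save exchange energy by sharing a broken bond, so the natural scale of binding is J. A second mechanism appears for t ≫ J. A moving hole displaces a string of spins, and another hole can repair the string by following it [7,8]. Balancing $t/\ell^2$ against $J\ell$ gives a length $\ell=(t/J)^{1/3}$ and an energy $t^{1/3}J^{2/3}$.

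The closest earlier results rest on this picture. Grusdt *et al.* [5] treated the mixed-dimensional square lattice with frozen spins. Bohrdt *et al.* [9] predicted a binding energy proportional to $t^{1/3}J^{2/3}$ for ladders and bilayers with dominant rung exchange, and supported it numerically. Nielsen [10] obtained it exactly for a two-leg ladder with Ising spins. I know of no proof for a Heisenberg plane, where the spins can rearrange around the string and the string tension itself has to be established.

As in Ref. [1], the binding energy is

$$\Delta_{2h}=E_2+E_0-2E_1,$$

and binding means that it stays negative as L → ∞.

**Theorem 1.** *Let $E_*=J+t^{1/3}J^{2/3}$. There are absolute constants c, C > 0 such that, for all t, J > 0, all real $t_\perp$ and all even $L\ge C(1+t/J)$,*

$$-CE_*-4|t_\perp|\ \le\ \Delta_{2h}\ \le\ -cE_*+4|t_\perp| .\tag{2.1}$$

Thus $-\Delta_{2h}$ is of exact order $E_*$ whenever $|t_\perp|\le cE_*/8$. In particular the holes bind for $J\ge C|t_\perp|^{3/2}t^{-1/2}$, and for every J > 0 when $t_\perp=0$.

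**Theorem 2.** *Fix t, J > 0 and an integer ν ≥ 1. Give every bond the hopping t, except the vertical bonds between rows kν and kν+1 (k an integer), which carry exchange only. There is κ > 0, depending only on ν and J/t, such that $\Delta_{2h}\le-\kappa J$ for all sufficiently large multiples L of 2ν.*

The fraction of hopping bonds removed is 1/(2ν). Theorem 2 and the range of Theorem 1 with t/J bounded are proved in this section. The main case, t ≫ J, occupies Secs. III and IV.

### Elementary bounds

With n holes the vertical hopping has norm at most $2n|t_\perp|$. Its expectation vanishes when the number of holes in each row is fixed, and for $t_\perp=0$ a ground state of this kind exists. Switching on $t_\perp$ therefore lowers $E_n$ by an amount between 0 and $2n|t_\perp|$, and changes $\Delta_{2h}$ by at most $4|t_\perp|$. It suffices to prove (2.1) for $t_\perp=0$.

The exchange energy of any doped state is at least $E_0$. Indeed, filling each hole with an unpolarized spin gives an undoped state in which every restored bond contributes −J/4. Hence, for $t_\perp=0$,

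$$E_2\ge E_0-4t.\tag{2.2}$$

A single hole can be confined to m ≤ L−2 consecutive columns at small cost. Let X be its column, and put

$$\chi(X)=\sqrt{\tfrac{2}{m+1}}\,\sin\tfrac{\pi X}{m+1}\quad (1\le X\le m),$$

with χ = 0 elsewhere. The squares of the translates of χ sum to one, so the vectors χ(X−j)Ψ split any one-hole state Ψ into localized pieces. Only the horizontal hopping is affected, and it is multiplied by cos[π/(m+1)]. The average energy of the normalized pieces, weighted by their squared norms, is at most

$$E(\Psi)+\pi^2t/(m+1)^2.\tag{2.3}$$

For $t_\perp=0$ and a hole confined to columns 1,…,m of row 0, I use squeezed space [5,11]. Label the m−1 spins of this segment in order as $\boldsymbol\sigma_1,\dots,\boldsymbol\sigma_{m-1}$, so that

$$
{\bf S}_{(x,0)}=\boldsymbol\sigma_x\ \ (x<X),\qquad {\bf S}_{(X,0)}=0,\qquad {\bf S}_{(x,0)}=\boldsymbol\sigma_{x-1}\ \ (x>X).\tag{2.4}
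$$

With the fermions ordered along the rows, a hop changes only X and produces no sign. A state is a function Ψ(X) with values in a fixed spin space, and

$$
E(\Psi)=-2t+t\|\nabla\Psi\|^2+\sum_X\langle\Psi(X)|W(X)|\Psi(X)\rangle .\tag{2.5}
$$

Here $\|\nabla\Psi\|^2=\sum_{X=0}^m\|\Psi(X+1)-\Psi(X)\|^2$, with Ψ(0) = Ψ(m+1) = 0. The operator $W(X)\ge E_0$ is the exchange energy with the hole at X.

Put ${\bf U}_x={\bf S}_{(x,1)}+{\bf S}_{(x,-1)}$ and $V_x=\boldsymbol\sigma_x\cdot({\bf U}_{x+1}-{\bf U}_x)$. Comparing bonds gives

$$
W(X)=W(m)+J\sum_{x=X}^{m-1}V_x+O(J),\tag{2.6}
$$

where the remainder comes from the one horizontal bond interrupted by the hole.

Take $m=\lceil(t/J)^{1/3}\rceil$, the hole wavefunction χ, and the undoped ground state with the site (m,0) traced out. This trial state gives

$$E_1\le E_0-2t+CE_*.\tag{2.7}$$

Equations (2.2) and (2.7) prove the lower bound in (2.1).

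### Reflection

The upper bound is obtained by building a two-hole state and an undoped state from one single-hole state. The construction is the Schmidt form of reflection positivity [12,13]. That reflection positivity makes mirror images attract is familiar from the Casimir effect [14]. Here the size of the gain is needed as well.

Cut the torus along y = 1/2 and y = L/2 + 1/2, and suppose that no hopping crosses the cuts. Let i′ be the mirror image of a site i of the lower half, −L/2 < y ≤ 0. Let Θ be the antiunitary map from the lower half to the upper half given by reflection and time reversal. It carries the Hamiltonian of one half into that of the other. It sends ${\bf S}_i$ to $-{\bf S}_{i'}$ and $h_i=1-n_i$ to $h_{i'}$.

Let Ψ have no hole in the upper half, and either no hole or exactly one in the lower half. From its Schmidt decomposition $\Psi=\sum_ps_p\,u_p\otimes v_p$ form the normalized states

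$$
\Psi_-=\sum_ps_p\,u_p\otimes\Theta u_p,\qquad \Psi_+=\sum_ps_p\,\Theta^{-1}v_p\otimes v_p .
$$

For Hermitian operators A on the lower half and B on the upper half, define Hermitian matrices

$$
\hat A_{pq}=\sqrt{s_ps_q}\,\langle u_p|A|u_q\rangle,\qquad \hat B_{pq}=-\sqrt{s_ps_q}\,\langle v_q|B|v_p\rangle .
$$

Use the real scalar product (a,b) = Tr ab, summed over components for vector operators. The matrix $e={\rm diag}(s_p)$ has |e| = 1. Direct substitution gives

$$
\begin{gathered}
\langle A\rangle_\Psi=(\hat A,e),\qquad\langle B\rangle_\Psi=-(\hat B,e),\qquad\langle AB\rangle_\Psi=-(\hat A,\hat B),\\
\langle A\,(\Theta A\Theta^{-1})\rangle_{\Psi_-}=|\hat A|^2,\qquad\langle(\Theta^{-1}B\Theta)\,B\rangle_{\Psi_+}=|\hat B|^2 .
\end{gathered}\tag{2.8}
$$

Since $2s_ps_q\le s_p^2+s_q^2$, one also has $|\hat A|^2\le\langle A^2\rangle_\Psi$ and $|\hat B|^2\le\langle B^2\rangle_{\Psi_+}$.

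**Lemma 1.** *For each cut bond (i,i′) let $\alpha_i=\hat{\bf S}_i$ and $\beta_i=\hat{\bf S}_{i'}$. Then*

$$
E(\Psi_-)+E(\Psi_+)-2E(\Psi)=-J\sum_i|\alpha_i-\beta_i|^2-\frac J4\sum_i|\hat h_i|^2 .\tag{2.9}
$$

*Proof.* Terms inside one half cancel, because each half of $\Psi_\mp$ has the corresponding reduced state of Ψ or its image. In $\Psi_-$, $\Psi_+$ and Ψ respectively, the expectation of ${\bf S}_i\cdot{\bf S}_{i'}$ is $-|\alpha_i|^2$, $-|\beta_i|^2$ and $-(\alpha_i,\beta_i)$. That of $n_in_{i'}$ is $1-2\langle h_i\rangle_\Psi+|\hat h_i|^2$, 1 and $1-\langle h_i\rangle_\Psi$. ∎

### Contact attraction

Suppose that the hole is confined to m columns and lies in row 0 with probability p. Since $|\hat h_i|\ge\langle h_i\rangle_\Psi$, the last sum in (2.9) is at least p²/m. Apply this to the localized pieces of a one-hole ground state, and average using (2.3) and the convexity of p². If p now denotes the weight of row 0 in that ground state,

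$$
\Delta_{2h}\le\frac{2\pi^2t}{m^2}-\frac{Jp^2}{4m}\le-\frac{Jp^2}{8m}\qquad\text{for } m=\Big\lceil\frac{16\pi^2t}{Jp^2}\Big\rceil .\tag{2.10}
$$

For $t_\perp=0$ one may take p = 1. This proves the upper bound in (2.1) on any bounded range of t/J.

*Proof of Theorem 2.* Choose a one-hole ground state Ψ with the hole in the strip −ν < y ≤ 0. By (2.10) it is enough to bound p from below, independently of L.

Write $H-E_1=A+T$, where T is the vertical hopping. In the one-hole sector $\|T\|\le2t$. Also $\|[A,T]\|\le C(t^2+tJ)$, since a hop affects only a bounded number of bonds. From AΨ = −TΨ it follows that

$$A^2\Psi=T^2\Psi-[A,T]\Psi,$$

whose norm is bounded independently of L.

Let $P_y$ project the hole onto row y, and put $q_y=\|P_y\Psi\|$. As A commutes with $P_y$, we have $\|AP_y\Psi\|^2\le q_y\|A^2\Psi\|$. Inside the strip, $P_yTP_{y-1}$ is t times a unitary map between the two row sectors. The eigenvalue equation on row y therefore gives

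$$q_{y-1}\le q_{y+1}+K\sqrt{q_y}\qquad(-\nu+1<y\le0),$$

with $q_1=0$ and K depending only on J/t. After ν−1 iterations every $q_y$ is bounded by a function of $q_0$ that vanishes as $q_0\to0$. Since $\sum_yq_y^2=1$, the weight $p=q_0^2$ has a positive lower bound depending only on ν and J/t. ∎

## III. Spin correlations across a line

From now on J = 1. A string costs energy only if the correlations between neighbouring rows change when one row is displaced. This section proves that they do so in every mirror-symmetric state of low energy. Néel order is not used.

I first record the cost of a weak Gaussian measurement.

**Lemma 2.** *Let $Y_1,\dots,Y_n$ be commuting Hermitian operators, let w > 0, and for $v\in\mathbb R^n$ set*

$$G_v=\prod_k(2\pi w^2)^{-1/4}e^{-(Y_k-v_k)^2/4w^2}.$$

*Then $\int G_v^2\,dv=1$ and $\int G_v(Y_k-v_k)^2G_v\,dv=w^2$. For any operator O,*

$$
\Big\|\int G_vOG_v\,dv-O\Big\|\le\frac1{8w^2}\sum_k\big\|[Y_k,[Y_k,O]]\big\| .\tag{3.1}
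$$

*Proof.* The first two identities are Gaussian integrals. In a joint eigenbasis one checks that $O\mapsto\int G_vOG_v\,dv$ is a product of n commuting contractions. The k-th averages $e^{isY_k}Oe^{-isY_k}$ over a centred Gaussian variable s of variance 1/(4w²). Taylor's formula bounds its change of O by the k-th term of (3.1), and these changes add at most. ∎

Thus a state Ψ splits into normalized states $\Psi_v\propto G_v\Psi$, with probability density $\|G_v\Psi\|^2$. Their average energy is controlled by (3.1) with O = H.

**Lemma 3.** *Let $\Psi_+$ be any undoped mirror state constructed as in Sec. II. Put $\delta=E(\Psi_+)-E_0$ and $\beta_x=\hat{\bf S}_{(x,1)}$. For an interval I of columns let*

$$D=\sum_{x,\,x+1\in I}|\beta_{x+1}-\beta_x|^2 .$$

*Then $\delta+D\ge c|I|-C$.*

*Proof.* Take in I as many consecutive blocks as possible of an even length b, to be fixed below. Let n be their number and I′ their union. The proof shows that the vectors $\beta_x$ cannot be small, whereas their block averages must be.

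*Step 1: the $\beta_x$ are not small.* Set $Q_x=-{\bf S}_{(x,0)}\cdot{\bf S}_{(x,1)}$. Halving the spin coupling on the bonds of I′ gives

$$H'=H_0+\tfrac12\sum_{x\in I'}Q_x,$$

with ground state Ω and energy E′.

I use the Marshall–Lieb–Mattis theorem [15]. On a connected bipartite graph with equal sublattices and antiferromagnetic couplings, the Heisenberg ground state is a unique singlet, and $\langle{\bf S}_i\cdot{\bf S}_j\rangle\le0$ for sites on opposite sublattices.

Fix x ∈ I′ and write $Q=Q_x$. In H′ + Q/2 this bond is absent, and the theorem gives ⟨Q⟩ ≥ 0 in its ground state. Using that state as a trial state for H′ shows that

$$A=H'+Q/2-E'\ge0 .$$

Moreover AΩ = QΩ/2 and Q² ≥ 1/16. The Schwarz inequality for the form A gives

$$
\frac1{32^2}\le\langle Q\Omega|A|\Omega\rangle^2\le\langle Q\Omega|A|Q\Omega\rangle\cdot\tfrac12\langle Q\rangle_\Omega .
$$

Only six bonds fail to commute with Q, and ‖Q‖ = 3/4. Hence $\langle Q\Omega|A|Q\Omega\rangle=\langle Q[A,Q]+Q^3/2\rangle_\Omega\le6$, so that $\langle Q\rangle_\Omega\ge c_0=1/3072$.

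It follows that $E'\ge E_0+c_0nb/2$. Evaluating H′ in $\Psi_+$ by means of (2.8) gives

$$2\delta+\sum_{x\in I'}|\beta_x|^2\ge c_0\,nb .\tag{3.2}$$

*Step 2: Gaussian domination.* For arbitrary real numbers $\eta_{ij}$ on the bonds,

$$
H_0+\sum_{\langle ij\rangle}\Big[\eta_{ij}(S^z_i+S^z_j)+\tfrac12\eta_{ij}^2\Big]\ge E_0 .\tag{3.3}
$$

This is the inequality of Refs. [16,17], and its proof is short in the present notation. Let $\mathcal E(\eta)$ be the lowest eigenvalue of the left side. It tends to infinity with η, so minimizers exist. Choose one with the fewest nonzero entries.

If an entry is nonzero, reflect the ground state across a horizontal or vertical cut through that bond. By (2.8) and |e| = 1, the spin and field terms of a cut bond with field $\eta_{ii'}$ contribute

$$
-(\alpha_i,\beta_i)+\eta_{ii'}(\alpha_i^z-\beta_i^z,e)+\tfrac12\eta_{ii'}^2\ \ge\ -\tfrac12\big(|\alpha_i|^2+|\beta_i|^2\big).
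$$

Hence $2\mathcal E(\eta)\ge\mathcal E(\eta_-)+\mathcal E(\eta_+)$. Here $\eta_\mp$ agrees with η on one half, is its mirror image with reversed sign on the other, and vanishes on the cut bonds. Both are minimizers, and one has fewer nonzero entries than η. This contradiction proves (3.3).

*Step 3: the block averages are small.* Let ${\bf M}_k$ be the total spin of block k in row 1. Cover that block by b/2 disjoint horizontal bonds. Put $\eta=-2v_k/b$ on them and η = 0 on all other bonds. Then (3.3) becomes

$$
H_0-E_0\ge\frac1b\sum_k\Big[(M^z_k)^2-(M^z_k-v_k)^2\Big]
$$

for every v. Apply Lemma 2 to $\Psi_+$ with $Y_k=M^z_k$ and w² = b, and use this inequality for each outcome v. The double commutators are O(b), and the averages of $(M_k^z)^2$ are unchanged. Therefore $\sum_k\langle(M_k^z)^2\rangle/b\le\delta+Cn$. The other two components obey the same bound, so

$$\frac1b\sum_k\langle{\bf M}_k^2\rangle_{\Psi_+}\le3\delta+C_0n ,\tag{3.4}$$

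with $C_0$ independent of b.

*Step 4.* The mean $\bar\beta_k=\hat{\bf M}_k/b$ of $\beta_x$ on block k satisfies $b|\bar\beta_k|^2\le\langle{\bf M}_k^2\rangle/b$. Within a block, $|\beta_x-\bar\beta_k|^2$ is at most b times the sum of the squared differences of neighbours. Hence

$$\sum_{x\in I'}|\beta_x|^2\le3\delta+C_0n+b^2D .$$

Together with (3.2) this gives $c_0nb\le5\delta+C_0n+b^2D$. Fix an even $b\ge2C_0/c_0$. Since nb ≥ |I| − b, the lemma follows. ∎

## IV. String energy and pair wavefunction

Let now $t_\perp=0$ and t = ℓ³, with ℓ large. It remains to prove $\Delta_{2h}\le-c\ell$.

The hole is much faster than the spins, so its wavefunction can be factorized from theirs. This is the analogue of Pekar's ansatz for the strongly coupled polaron, whose accuracy in that problem was bounded by Lieb and Thomas [18]. The spin state remains arbitrary.

**Lemma 4.** *Let $m=\lceil\ell^{10/9}\rceil$. There is a normalized product state Ψ(X) = φ(X)Φ in squeezed space, with φ ≥ 0 supported in 1 ≤ X ≤ m, such that*

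$$E(\Psi)\le E_1+C\ell^{7/9},\qquad t\|\nabla\varphi\|^2\le C_1\ell ,\tag{4.1}$$

*where $C_1$ is an absolute constant.*

*Proof.* By (2.3) there is a state confined to the segment with energy at most $E_1+C\ell^{7/9}$.

Divide 1,…,m−1 into $n=O(\ell^{4/9})$ consecutive blocks of length $b=\lceil\ell^{2/3}\rceil$, the last possibly shorter. Let $Y_k$ be the sum of $V_x$ over block k with its last term omitted. The $Y_k$ act on disjoint sets of spins. By (2.6),

$$
W(X)=W(m)+\sum_k\theta_k(X)Y_k+O(b+n),\tag{4.2}
$$

where $\theta_k(X)$ is 1 if block k lies entirely in x ≥ X, and 0 otherwise.

Apply Lemma 2 with $w=\ell^{2/9}$. The $Y_k$ commute with the hopping, and $\|[Y_k,[Y_k,W(X)]]\|\le Cb$. The average energy therefore rises by at most Cnb/w².

For each outcome $\Psi_v$ define

$$\varphi_v(X)=\|\Psi_v(X)\|,\qquad\varrho_v=\sum_X|\Psi_v(X)\rangle\langle\Psi_v(X)| ,$$

and compare $\Psi_v$ with the product of $\varphi_v$ and $\varrho_v$. The triangle inequality shows that the kinetic energy does not increase.

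The two states have the same distribution of X and the same reduced spin state. They thus give equal expectations to W(m) and to $\theta_k(X)v_k$. In either state, the expectation of $\theta_k(X)(Y_k-v_k)$ is at most $\langle(Y_k-v_k)^2\rangle^{1/2}$ in modulus, and the average of this bound over v is at most w.

By (4.2), the total average cost of measuring and factorizing is at most

$$C\,(b+n+nw+nb/w^2)=O(\ell^{2/3}).$$

Choose an outcome whose product state has no more than the average energy, and then the pure component Φ of $\varrho_v$ that gives the lowest energy. This proves the first bound. The second follows from (2.5), $W(X)\ge E_0$ and (2.7). ∎

Write ρ = φ². Summing $|\rho(X+1)-\rho(X)|$ on both sides of the maximum and using the Schwarz inequality gives

$$\rho_{\max}\le\|\nabla\varphi\|\le\sqrt{C_1}/\ell .\tag{4.3}$$

The hole is therefore spread over a length at least of order ℓ.

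### Correlated pair

Reflect the state of Lemma 4. Because it is a product, $\Psi_-=\varphi(X)\varphi(X')\,\Phi_-$, with independent holes at (X,0) and (X′,1). I now correlate the two positions, as in the variational theory of van der Waals forces [19]. Define

$$F_x=\sum_{X<x}\rho(X),\qquad f(x)=F_x+F_{x+1}-1,\qquad g_x=F_x(1-F_x).$$

Then |f| ≤ 1 and $\rho(x)f(x)=g_x-g_{x+1}$, so that $\sum_x\rho(x)f(x)=0$. For 0 < λ ≤ 1/2 the trial state is

$$\Psi_\lambda=\sqrt{1+\lambda f(X)f(X')}\;\Psi_- .\tag{4.4}$$

It is normalized, and each hole still has the distribution ρ. The exchange energy inside either half is thus unchanged.

*The kinetic cost is of second order in λ.* For fixed X, the function $\xi_X(X')=\varphi(X')\sqrt{1+\lambda f(X)f(X')}$ is a unit vector, and

$$
\|\varphi(X+1)\xi_{X+1}-\varphi(X)\xi_X\|^2=[\varphi(X+1)-\varphi(X)]^2+\varphi(X)\varphi(X+1)\|\xi_{X+1}-\xi_X\|^2 .
$$

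We have $|f(X+1)-f(X)|\le2\rho_{\max}$, and the quantities under the square root are at least 1/2. Hence $\|\xi_{X+1}-\xi_X\|^2\le2\lambda^2\rho_{\max}^2$. By (4.1) and (4.3), the two holes together pay at most

$$4t\lambda^2\rho_{\max}^2\le4C_1\lambda^2\ell .$$

*The exchange gain is of first order.* Let $\gamma_x$ be the matrix $\hat A$ of the operator $A=f(X)\,{\bf S}_{(x,0)}$. By (2.8), the factor in (4.4) changes the expectation of ${\bf S}_{(x,0)}\cdot{\bf S}_{(x,1)}$ by $-\lambda|\gamma_x|^2$. The density terms still contribute a nonpositive amount, namely −1/4 times the probability that X = X′.

Now use $E_2\le E(\Psi_\lambda)$, $E_0=E(\Psi_+)-\delta$, Lemma 1 and (4.1). The result is

$$
\Delta_{2h}\le C\ell^{7/9}+4C_1\lambda^2\ell-\delta-\sum_x\Big(|\alpha_x-\beta_x|^2+\lambda|\gamma_x|^2\Big),\tag{4.5}
$$

where $\alpha_x=\hat{\bf S}_{(x,0)}$, and $\beta_x$ and δ are as in Lemma 3.

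### Lower bound on the gain

Let I be the interval on which $1/4\le F_x\le3/4$. The function F rises from 0 to 1 in steps of at most $\rho_{\max}$, so (4.3) gives

$$|I|\ge\frac{\ell}{2\sqrt{C_1}}-1 .\tag{4.6}$$

Put $y_x=\hat{\boldsymbol\sigma}_x$, with $y_m=0$, and $d_x=y_x-y_{x-1}$. Each $|y_x|$ is at most 1. Averaging (2.4) over X gives, for x ∈ I,

$$
\begin{aligned}
\alpha_x&=(1-F_{x+1})\,y_x+F_x\,y_{x-1}=y_x-F_xd_x-\rho(x)y_x,\\
\gamma_x&=g_{x+1}\,y_x-g_x\,y_{x-1}=g_xd_x-\rho(x)f(x)y_x .
\end{aligned}
$$

On I we have $g_x\ge3/16$, and so $|d_x|\le6\,(|\gamma_x|+\rho(x))$. Moreover,

$$
\alpha_{x+1}-\alpha_x=(1-F_{x+1})d_{x+1}+F_xd_x-\rho(x+1)y_{x+1}+\rho(x)y_x .
$$

For x and x+1 in I it follows that

$$
|\beta_{x+1}-\beta_x|\le\sum_{z=x,\,x+1}\Big(|\alpha_z-\beta_z|+6|\gamma_z|+7\rho(z)\Big).
$$

Square this inequality and sum it, using $\sum_z\rho(z)^2\le1$. With an absolute constant $C_2\ge1$,

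$$
D\le C_2\Big[1+\sum_{x\in I}\big(|\alpha_x-\beta_x|^2+|\gamma_x|^2\big)\Big].\tag{4.7}
$$

Since δ ≥ 0 and λ ≤ 1/2, Eqs. (4.5) and (4.7) give

$$
\Delta_{2h}\le C\ell^{7/9}+4C_1\lambda^2\ell-\frac{\lambda}{C_2}(\delta+D)+\lambda .
$$

Lemma 3 and (4.6) bound δ + D from below by cℓ − C. Hence, for an absolute constant $c_1>0$,

$$\Delta_{2h}\le-(c_1\lambda-4C_1\lambda^2)\,\ell+C\ell^{7/9}.$$

Choose $\lambda=\min\{1/2,\;c_1/(8C_1)\}$. Then $\Delta_{2h}\le-c\ell$ for all ℓ above an absolute constant $\ell_0$. In the original units this is $-c\,t^{1/3}J^{2/3}$.

The range $\ell\le\ell_0$ is covered by (2.10). All segments used fit on the torus when L ≥ C(1 + t/J). This completes the proof of Theorem 1. ∎

The single-hole string law is a consequence. For $t_\perp=0$, Eqs. (2.1), (2.2) and (2.7) give

$$cE_*\le E_1-E_0+2t\le CE_* .$$

## V. Conclusion

The binding energy of two holes has been bounded from both sides in a two-dimensional Heisenberg antiferromagnet, uniformly in the lattice size. When $|t_\perp|$ is below a fixed multiple of $J+t^{1/3}J^{2/3}$ the holes bind, and two regimes occur:

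(i) For t ≲ J the binding energy is of order J. The shared broken bond is enough to account for this order.

(ii) For t ≫ J it is of order $t^{1/3}J^{2/3}$, much larger than J. The gain comes from correlating the strings of two holes in neighbouring rows, and it survives all spin fluctuations.

A threshold of the kind proposed in Ref. [1] therefore cannot be caused by delocalization along one direction, however fast. By Theorem 2 it is also absent when the motion is isotropic within strips of any fixed width.

The results stop short of the uniform isotropic model at physical couplings. For $t_\perp=t$, Theorem 1 gives binding only above a large multiple of t, and the lower bound on κ in Theorem 2 tends to zero as the strips widen. Nothing is proved here about the d-wave symmetry of the pair or its quasiparticle weight in the bulk.
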